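\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\mathfrak{G}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Theta Functions for Gerbes on Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic gerbes on a complex torus have a theta function, that is, a trivialization of their cocycle by meromorphic functions on the universal cover. We introduce positivity for gerbes in terms of Hermitian forms, and prove that a gerbe has a theta function if and only if it is a product of positive gerbes. Neither the torus nor the gerbe is subject to any hypothesis. Every gerbe on a two-dimensional torus or on a product of elliptic curves has a theta function. On an abelian variety the criterion depends only on the topological class, and in each dimension at least three we find an abelian variety with a gerbe that has no theta function, even a matrix valued one.
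\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}\label{intro}

Riemann, Frobenius and Lefschetz found that the existence of theta functions on a complex torus $X=V/\Lambda$ is a matter of positivity. A line bundle has a nonzero meromorphic section exactly when it is a quotient of pullbacks of ample bundles on quotient tori, and on an abelian variety every line bundle is of this kind (\cite{Mu1970}, \cite{BiLa2004}). Ben-Bassat \cite{Be2008} extended the Appell--Humbert classification of line bundles to gerbes, that is, to $H^2(X,\cO^\times)$. He named theta functions as the main gap left in the analogy. He remarked that gerbes seem to have no notion of positivity, and proposed to study their meromorphic sections.

The model for such sections comes from Felder, Henriques, Rossi and Zhu \cite{FeHeRoZh2008}. On the stack $[\C/(\Z+\Z\tau+\Z\sigma)]$, their gerbe is the coboundary of a cochain of meromorphic functions. Accordingly, by a theta function for the gerbe with cocycle $\Phi$ we mean a family of nonzero meromorphic functions $\theta_\lambda$ on $V$, indexed by $\lambda\in\Lambda$, such that
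\begin{equation}\label{eqn:theta}
\theta_\lambda(v)\,\theta_\mu(v+\lambda)=\Phi_{\lambda,\mu}(v)\,\theta_{\lambda+\mu}(v).
\end{equation}
Solutions in invertible holomorphic matrices exist only for torsion gerbes. That case is covered by the work of Berkovich \cite{Be1972}, Hoobler \cite{Ho1972} and Elencwajg and Narasimhan \cite{ElNa1983} on Azumaya algebras.

We decide when (\ref{eqn:theta}) can be solved, for every gerbe on every complex torus. Positivity does make sense for gerbes. A positive gerbe is given by a Riemann form and a semi-character which are defined only on a sublattice of corank one, together with a coorientation of that sublattice. Our main result, Theorem \ref{thm:main}, says that {\em a gerbe has a theta function if and only if it is a product of positive gerbes.} It follows from a structure theorem for the divisors of all solutions of (\ref{eqn:theta}), which requires no growth condition.

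On an abelian variety we deduce that a gerbe has a theta function if and only if its class in $H^3(X,\Z)$ is a sum of products $a\wedge\omega$, with $a\in H^1(X,\Z)$ and $\omega\in H^2(X,\Z)$, each product being of type $(2,1)+(1,2)$. This always holds on a product of elliptic curves. In particular it holds for the classes with which Grothendieck \cite{Gr1969} disproved Hodge's general conjecture. It fails on certain abelian threefolds, so the classical existence theorem for theta functions does not extend to gerbes. In the other direction, there are tori of every dimension at least two with trivial N\'eron--Severi group on which topologically nontrivial gerbes have theta functions.

Brylinski \cite{Br1994} constructed gerbes from divisors on $X$ itself. The cohomology of the sheaf $\cM^\times$ is studied in \cite{ChKeLe2010} and \cite{BaBe2011}. Those papers allow meromorphic data on an arbitrary open cover. This is a weaker requirement than (\ref{eqn:theta}), and we do not classify such data; see Section \ref{future}.

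\section{Conventions}\label{convent}

The torus $X=V/\Lambda$ has complex dimension $g$, and $\exp(z)$ stands for $e^{2\pi iz}$. Forms on $\Lambda$ are extended $\R$-linearly to $V$. Hermitian forms are linear in the first variable. A quotient torus always means a quotient by a connected subtorus.

We write $\cM(V)$ for the field of meromorphic functions on $V$, and $\Div(V)$ for the group of locally finite integral combinations of irreducible closed hypersurfaces. The lattice acts by $(\lambda f)(v)=f(v+\lambda)$, so that $\lambda[Z]=[Z-\lambda]$. Every divisor on $V$ is principal, which gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eqn:divSES}
1\to\cO^\times(V)\to\cM^\times(V)\to\Div(V)\to0.
\end{equation}

For a subgroup $\Gamma\subset\Lambda$ and $\mathcal S=\Z,\R,\cO,\cO^\times$, we identify $H^p(V/\Gamma,\mathcal S)$ with $H^p(\Gamma,\mathcal S(V))$. We identify a gerbe with its class in $H^2(X,\cO^\times)$. As in \cite{Be2008}, $A(\Lambda)\subset\Alt^3(\Lambda,\Z)$ is the group of integral forms of type $(2,1)+(1,2)$. The exponential sequence gives an exact sequence
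\[
\wedge^2\overline V^\vee\xrightarrow{\ \exp\ }H^2(X,\cO^\times)\to A(\Lambda)\to0,
\]
whose second map takes a gerbe to its topological class.

\begin{dfn}
$\Theta(X)\subset H^2(X,\cO^\times)$ is the group of gerbes whose cocycle admits a solution $\theta\in C^1(\Lambda,\cM^\times(V))$ of (\ref{eqn:theta}).
\end{dfn}

Equivalently, $\Theta(X)$ is the image of the connecting map of (\ref{eqn:divSES}),
\[
\partial:H^1(\Lambda,\Div(V))\to H^2(X,\cO^\times).
\]
When $q<p$, a product $\prod_{j=p}^{q-1}$ means the inverse of $\prod_{j=q}^{p-1}$, and likewise for sums.

\section{Acknowledgments}

The question comes from \cite{Be2008}. The products of theta functions in (\ref{eqn:product}) generalize those of \cite{FeHeRoZh2008}. The facts about line bundles in Section \ref{line} and the averaging in Lemma \ref{lem:effective} belong to the theory of toroidal groups, which began with Cousin \cite{Co1910}; see \cite{AbKo2001}. The argument in the appendix is that of Grauert and Riemenschneider \cite{GrRi1970}. For its use in counting the ends of K\"ahler manifolds, see Napier and Ramachandran \cite{NaRa1995}. We prove these facts in the form in which we need them.

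\section{Cohomology of Cyclic Covers}\label{coho}

Call $a:\Lambda\to\Z$ {\em primitive} if it is a surjective homomorphism. For such an $a$, let $\Lambda_a\subset\Lambda$ and $V_a\subset V$ be its kernels, and put
\[
W_a=V_a\cap iV_a,\qquad X_a=V/\Lambda_a,\qquad T_a=V_a/\Lambda_a.
\]
Thus $X_a$ is an infinite cyclic cover of $X$, and $T_a$ is its maximal compact subgroup. Fix $\gamma\in\Lambda$ with $a(\gamma)=1$. Let $\ell$ be the complex linear form with $\im\ell=a$. Its kernel is $W_a$. We call an element of $\Alt^3(\Lambda,\Z)$ {\em decomposable} if it equals $a\wedge\omega$ for a primitive $a$ and some $\omega\in\Alt^2(\Lambda,\Z)$. This product depends only on the restriction of $\omega$ to $\Lambda_a$.

\begin{lem}\label{lem:linear}
The form $a\wedge\omega$ lies in $A(\Lambda)$ if and only if there is a Hermitian form $H$ on $V$ with $\im H=\omega$ on $V_a$. If $H$ is positive definite on $W_a$, then it can be chosen positive definite on $V$.
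\end{lem}

\begin{proof}
The $(0,3)$ part of $a\wedge\omega$ is $a^{0,1}\wedge\omega^{0,2}$. If this vanishes, then $\omega^{0,2}=a^{0,1}\wedge b^{0,1}$ for a real linear form $b$. The real form $\omega-a\wedge b$ then has type $(1,1)$ and agrees with $\omega$ on $V_a$. The converse is clear. For the last statement, add to $H$ a large multiple of $\ell\overline\ell$. This does not change $\im H$ on $V_a$, where $\ell$ is real.
\end{proof}

Let $N$ be a $\Lambda$-module. Let $N'$ be the group of all maps $f:\Z\to N$, with the action $(\lambda f)(n)=\lambda\cdot f(n-a(\lambda))$. By Shapiro's lemma, evaluation at $0$ identifies $H^p(\Lambda,N')$ with $H^p(\Lambda_a,N)$. The difference operator $f\mapsto f(\,\cdot+1)-f$ is surjective, and its kernel consists of the constants $N$. Its connecting map is the Wang map
\[
\sigma_a:H^p(\Lambda_a,N)\to H^{p+1}(\Lambda,N).
\]
It has the following standard properties.
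\begin{enumerate}
\item[(W1)] It is natural in $N$ and commutes up to sign with connecting maps.
\item[(W2)] Its image is the kernel of restriction to $\Lambda_a$.
\item[(W3)] For $x\in H^p(\Lambda,N)$, we have $\sigma_a(x|_{\Lambda_a})=\pm\,a\cup x$.
\end{enumerate}

A $1$-cocycle $\phi$ of $\Lambda_a$ corresponds to the $N'$-valued cocycle which sends $\lambda$ to the map $n\mapsto(n\gamma)\phi_{\lambda-a(\lambda)\gamma}$. This map is the difference of $n\mapsto\sum_{j=a(\lambda)}^{n-1}(j\gamma)\phi_{\lambda-a(\lambda)\gamma}$. Take the coboundary of the latter cochain and evaluate it at $n=a(\lambda+\mu)$. We find that if $L$ is a line bundle on $X_a$ with factor of automorphy $\phi$, then the gerbe $\sigma_a(L)$ has the cocycle
\begin{equation}\label{eqn:cocycle}
\Phi_{\lambda,\mu}(v)=\prod_{j=a(\lambda)}^{a(\lambda+\mu)-1}\phi_{\lambda-a(\lambda)\gamma}(v+j\gamma).
\end{equation}

\begin{lem}\label{lem:wang}
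The topological class of $\sigma_a(L)$ is $\pm\,a\wedge c_1(L)$. The topologically trivial line bundles on $X_a$ and the unitary characters of $\Lambda_a$ have the same image under $\sigma_a$, namely $\exp(a^{0,1}\wedge\overline V^\vee)$.
\end{lem}

\begin{proof}
The first statement follows from (W1) and (W3). A unitary character is $\exp(b)$ for a real linear form $b$, and by (W1) and (W3) its image is $\exp(\pm a^{0,1}\wedge b^{0,1})$. Every element of $\overline V^\vee$ is of the form $b^{0,1}$.

A topologically trivial bundle is $\exp(y)$ with $y\in H^1(X_a,\cO)$. By (W2), the constant $(0,2)$-form $B=\sigma_a(y)$ is $\overline\partial$-exact on $X_a$. After averaging over $T_a$, we may take its primitive to be $\sum f_j(a)\,d\overline z_j$. Then $B=a^{0,1}\wedge\sum f_j'(0)\,d\overline z_j$.
\end{proof}

\section{Recollection of Line Bundles on Cyclic Covers}\label{line}

Let $H$ be a Hermitian form on $V$ whose imaginary part is integral on $\Lambda_a$. Let $\chi:\Lambda_a\to U(1)$ be a semi-character for $H$, so that
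\[
\chi(\nu+\nu')=\chi(\nu)\chi(\nu')(-1)^{\im H(\nu,\nu')}.
\]
Semi-characters always exist, and they form a torsor under the unitary characters. The factor of automorphy
\[
\phi_\nu(v)=\chi(\nu)\,e^{\pi H(v,\nu)+\frac\pi2H(\nu,\nu)}\qquad(\nu\in\Lambda_a)
\]
defines a line bundle $L(H,\chi)$ on $X_a$. For the metric $e^{-\pi H(v,v)}$, its Chern form is $\frac i2\partial\overline\partial H(v,v)=-\im H$.

\begin{dfn}\label{dfn:positive}
The triple $(a,H,\chi)$ is {\em positive} if $H$ is positive semi-definite, the image of $\Lambda_a$ in $V/\ker H$ is discrete, and $\chi=1$ on $\Lambda_a\cap\ker H$.
\end{dfn}

The last two conditions are automatic when $H$ is positive definite.

\begin{lem}\label{lem:poincare}
If $(a,H,\chi)$ is positive, then $L(H,\chi)$ has a nonzero holomorphic section.
\end{lem}

\begin{proof}
The factor $\phi$ descends to $V/\ker H$ and to the image $\Gamma$ of $\Lambda_a$ in this space. There $H$ is positive definite and $\Gamma$ is discrete. So for every $w$ the series
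\[
\vartheta_w(v)=\sum_{\nu\in\Gamma}\phi_\nu(v)^{-1}e^{\pi H(v+\nu,w)}
\]
converges to a section. We have
\[
e^{-\pi H(v,v)}\vartheta_v(v)=\sum_{\nu\in\Gamma}\chi(\nu)^{-1}e^{-\frac\pi2H(\nu,\nu)}\exp(\im H(\nu,v)).
\]
This is an absolutely convergent sum of distinct characters of $v$, and its mean value is $1$. Hence some $\vartheta_w$ is nonzero.
\end{proof}

\section{Positive Gerbes}\label{positive}

\begin{dfn}
A gerbe is {\em positive} if it equals $\G(a,H,\chi)=\sigma_a(L(H,\chi))$ for a positive triple $(a,H,\chi)$. We write $P(X)$ for the set of finite products of positive gerbes.
\end{dfn}

The cocycle of $\G(a,H,\chi)$ is given by (\ref{eqn:cocycle}), and its topological class is $\pm a\wedge\im H$. The pullback of a positive gerbe from a quotient torus is positive.

\begin{lem}\label{lem:effective}
If $D$ is an effective divisor on $X_a$, then $\sigma_a(\cO(D))$ is positive.
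\end{lem}

\begin{proof}
View $D$ as a divisor on $V$. The translations preserving $D$ form a closed subgroup which contains $\Lambda_a$. Its identity component $K$ is a complex subspace, because an analytic set invariant under $\R x$ is invariant under $\C x$. Thus the image of $\Lambda_a$ in $V/K$ is discrete, and $D$ comes from $Y=V/(K+\Lambda_a)$.

If $K\not\subset V_a$, then $Y$ is a compact torus on which $D$ has finite stabilizer. By the classical theory \cite{Mu1970}, $\cO(D)=L(H,\chi)$ on $Y$ with $H$ positive definite. The pullback of these data is a positive triple.

If $K\subset V_a$, then $V/(K+\Lambda)$ is a quotient torus of $X$ to which $a$ descends. Replacing $X$ by it, we may assume $K=0$. Choose a metric on $\cO(D)$ and average its Chern form over $T_a$. The result is a closed real $(1,1)$-form whose coefficients depend only on $a(v)$. On each coset of $T_a$ it restricts to the constant form representing $c_1(\cO(D))$. Write its value at the origin as $-\im H$, with $H$ Hermitian. Then $\im H$ is integral on $\Lambda_a$.

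Let $\vartheta$ be an entire function with divisor $D$, and let $0\ne x\in W_a$. The derivatives $\partial_x$ and $\overline\partial_x$ kill functions of $a(v)$. So, by the Poincar\'e--Lelong formula, the positive periodic measure $\partial_x\overline\partial_x\log|\vartheta|^2$ has $T_a$-average $\pi H(x,x)$. If this measure were zero, almost every complex line in the direction $x$ would miss $D$. Then $x$ would be everywhere tangent to $D$, which contradicts $K=0$. Thus $H$ is positive definite on $W_a$, and by Lemma \ref{lem:linear} we may make it positive definite on $V$.

For any semi-character $\chi$, the bundle $\cO(D)\otimes L(H,\chi)^{-1}$ is topologically trivial. By Lemma \ref{lem:wang}, we can multiply $\chi$ by a unitary character so that $\sigma_a(\cO(D))=\G(a,H,\chi)$.
\end{proof}

Let $\vartheta$ be a nonzero section of a line bundle $L$ on $X_a$, viewed as a function on $V$ with $\vartheta(v+\nu)=\phi_\nu(v)\vartheta(v)$. Then
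\begin{equation}\label{eqn:product}
\theta_\lambda(v)=\prod_{j=0}^{a(\lambda)-1}\vartheta(v+j\gamma)
\end{equation}
solves (\ref{eqn:theta}) for the cocycle (\ref{eqn:cocycle}), as one checks by substitution.

\begin{lem}\label{lem:subgroup}
$P(X)$ is a subgroup of $\Theta(X)$. It contains $\partial c$ for every cocycle $c\in Z^1(\Lambda,\Div(V))$ which vanishes on some $\Lambda_a$.
\end{lem}

\begin{proof}
Lemma \ref{lem:poincare} and formula (\ref{eqn:product}) show that $P(X)\subset\Theta(X)$.

A cocycle $c$ which vanishes on $\Lambda_a$ is determined by $c_\gamma$, and this can be any $\Lambda_a$-invariant divisor. If $c_\gamma$ is effective, then $c$ is the divisor of a cochain of the form (\ref{eqn:product}). So $\partial c=\sigma_a(\cO(c_\gamma))$, which is positive by Lemma \ref{lem:effective}. Every positive gerbe arises in this way, by Lemma \ref{lem:poincare}.

For such a $c$, the value of $-c$ at $-\gamma$ is a translate of $c_\gamma$, and so is effective. Applying the same argument to $-a$, we see that the inverse of a positive gerbe is positive. Hence $P(X)$ is a group. Finally, any $\Lambda_a$-invariant divisor is a difference of two effective ones.
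\end{proof}

\begin{lem}\label{lem:many}
Suppose that there is a positive definite $H_0$ with $\im H_0$ integral on $\Lambda_a$. Then $P(X)$ contains $\exp(a^{0,1}\wedge\overline V^\vee)$, and it contains a gerbe of each topological class $a\wedge\omega\in A(\Lambda)$.
\end{lem}

\begin{proof}
For the first statement, take the quotients $\G(a,H_0,\chi')\G(a,H_0,\chi)^{-1}$ and use Lemma \ref{lem:wang}. For the second, choose $H$ as in Lemma \ref{lem:linear}. For a large integer $n$, both $H+nH_0$ and $nH_0$ are positive definite. The quotient of the associated gerbes has class $\pm a\wedge\omega$.
\end{proof}

\begin{cor}\label{cor:surfaces}
If $g\le2$, then $P(X)=\Theta(X)=H^2(X,\cO^\times)$.
\end{cor}

\begin{proof}
For $g\le1$ all gerbes are trivial. Let $g=2$. Then $A(\Lambda)=\Alt^3(\Lambda,\Z)$ is generated by decomposable forms, and $a^{0,1}\wedge\overline V^\vee=\wedge^2\overline V^\vee$ for every primitive $a$. Given $a$, choose an integral $\omega$ which is nonzero on the complex line $W_a$. Lemma \ref{lem:linear}, applied to $\omega$ or to $-\omega$, provides the form $H_0$ of Lemma \ref{lem:many}.
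\end{proof}

\section{The Divisor of a Theta Function}\label{divisor}

The divisor of a theta function is a cocycle in $\Div(V)$, and it may involve infinitely many orbits of hypersurfaces. In this section we break it into finitely many elementary pieces.

Let $Z\subset V$ be an irreducible hypersurface, and let $\Gamma\subset\Lambda$ be a subgroup which preserves $Z$. Call a function $n:\Lambda/\Gamma\to\Z$ {\em locally finite} if, for each compact $Q'\subset V$, there are only finitely many $\mu\in\Lambda/\Gamma$ such that $n(\mu)\ne0$ and $Z+\mu$ meets $Q'$. These functions form a $\Lambda$-module under $(\lambda n)(\mu)=n(\mu+\lambda)$. The map
\[
n\mapsto[n]=\sum_{\mu\in\Lambda/\Gamma}n(\mu)[Z+\mu]\in\Div(V)
\]
is equivariant.

\begin{dfn}
A function $m:\Lambda/\Gamma\to\Z$ is {\em admissible} for $(Z,\Gamma)$ if $\lambda m-m$ is locally finite for every $\lambda\in\Lambda$. It then defines a cocycle $c(m)$ by $c(m)_\lambda=[\lambda m-m]$.
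\end{dfn}

If $m$ is the sum of a constant and a locally finite function, then $c(m)$ is a coboundary.

Fix a smooth function $\rho$ on $V$, with compact support $Q$, such that $\sum_{\lambda\in\Lambda}\rho(v+\lambda)=1$. For any $m:\Lambda\to\Z$, put
\[
u_m(v)=\sum_{\mu\in\Lambda}m(\mu)\rho(v+\mu).
\]
For a compact set $Q'$, let $S(Q')$ be the finite set $\Lambda\cap(Q-Q')$. Whenever $v+\mu\in Q'$, we have
\begin{equation}\label{eqn:smoothing}
u_m(v)-m(\mu)=\sum_{\lambda\in S(Q')}\big(m(\mu+\lambda)-m(\mu)\big)\rho(v+\mu+\lambda).
\end{equation}

\begin{lem}\label{lem:reduction}
Every $c\in Z^1(\Lambda,\Div(V))$ is cohomologous to a finite sum of cocycles $c(m)$, where each $m$ is admissible for some pair $(Z,\Gamma)$.
\end{lem}

\begin{proof}
Choose a hypersurface $Z$ in each $\Lambda$-orbit, and let $\Lambda_Z$ be its stabilizer. Let $c^Z$ be the part of $c$ supported on the orbit of $Z$, and put $m_Z(\mu)=\ord_Zc_\mu$. The cocycle identity gives
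\begin{equation}\label{eqn:orders}
m_Z(\mu+\lambda)-m_Z(\mu)=\ord_{Z+\mu}c_\lambda.
\end{equation}
In particular, $m_Z(\nu+\lambda)=m_Z(\nu)+m_Z(\lambda)$ for $\nu\in\Lambda_Z$.

Call an orbit essential if one of its members meets $Q$ and is a component of $c_\lambda$ for some $\lambda\in S(Q)$. There are only finitely many essential orbits.

Suppose that the orbit of $Z$ is not essential. By (\ref{eqn:smoothing}) and (\ref{eqn:orders}), $u_{m_Z}$ takes integer values on $Z$. Since $Z$ is connected, it equals a constant $k_Z$ there. For $\nu\in\Lambda_Z$ we have $u_{m_Z}(v-\nu)=u_{m_Z}(v)+m_Z(\nu)$. Hence $m_Z$ vanishes on $\Lambda_Z$, and so is $\Lambda_Z$-periodic. The same two equations show that if $Z+\mu$ meets $Q'$ and $m_Z(\mu)\ne k_Z$, then $Z+\mu$ is a component of $c_\lambda$ for some $\lambda\in S(Q')$. Therefore the sum
\[
\sum_{Z\text{ not essential}}\ \sum_{\mu\in\Lambda/\Lambda_Z}(m_Z(\mu)-k_Z)[Z+\mu]
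\]
is locally finite. Its coboundary is the sum of the $c^Z$ over all orbits that are not essential.

It remains to treat a single $c^Z$. Let $\Gamma$ be the kernel of the homomorphism $m_Z|_{\Lambda_Z}$, and let $d\Z$, with $d\ge0$, be its image. If $d=0$, take $m=m_Z$. If $d>0$, put $t(x)=\min(d,\max(0,x))$ and $m=t\circ m_Z$. For integers $x$ and $y$,
\[
\sum_{j\in\Z}\big(t(x+jd)-t(y+jd)\big)=x-y.
\]
Only finitely many terms are nonzero, and all of them vanish when $x=y$. Together with (\ref{eqn:orders}), this shows that $m$ is admissible for $(Z,\Gamma)$ and that $c(m)=c^Z$.
\end{proof}

The next lemma ties the class of $c(m)$ to the ends of the space $Z/\Gamma$.

\begin{lem}\label{lem:ends}
Let $m$ be admissible for $(Z,\Gamma)$. Outside a compact subset of $Z/\Gamma$, the function $u_m$ is integer valued, and hence locally constant. If it vanishes outside a compact subset of $Z/\Gamma$, then $m$ is locally finite.
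\end{lem}

\begin{proof}
Let $Q'$ be compact. By (\ref{eqn:smoothing}) and admissibility, there is a finite set $F\subset\Lambda/\Gamma$ such that
\[
u_m(v)=m(\mu)\quad\text{whenever}\quad v\in Z,\quad v+\mu\in Q',\quad \mu\notin F.
\]
Taking $Q'=Q$ gives the first statement. For the second, suppose that $m(\mu)\ne0$, that $\mu\notin F$, and that $v+\mu\in Q'$ for some $v\in Z$. Then $v$ lies over the compact support of $u_m$ in $Z/\Gamma$. This confines $\mu$ to a compact, and hence finite, subset of $\Lambda/\Gamma$.
\end{proof}

\begin{lem}\label{lem:index}
Let $m$ be admissible for $(Z,\Gamma)$, and let $\Gamma'\subset\Lambda$ contain $\Gamma$ with finite index. Then $c(m)$ is cohomologous to a cocycle $c(m')$, for the same pair $(Z,\Gamma)$, which vanishes on $\Gamma'$.
\end{lem}

\begin{proof}
Put $m'(\mu)=\min_{\nu\in\Gamma'/\Gamma}m(\mu+\nu)$. This function is $\Gamma'$-periodic. The support of $m'-m$ lies in the union of the supports of the finitely many functions $\nu m-m$. So $m'-m$ is locally finite.
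\end{proof}

\section{The Existence Theorem for Theta Functions}\label{main}

\begin{thm}\label{thm:divisors}
The group $H^1(\Lambda,\Div(V))$ is generated by the classes of cocycles which vanish on some $\Lambda_a$, together with the classes pulled back from two-dimensional quotient tori of $X$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduction}, it is enough to consider $c(m)$, where $m$ is admissible for $(Z,\Gamma)$. Let $U$ be the real span of $\Gamma$, and put $W=U\cap iU$. Let $r$ be the generic rank of the projection $Z\to V/W$. Since $Z$ is a hypersurface, $r\ge\dim_\C(V/W)-1$. The following cases therefore cover all possibilities.

\smallskip
{\em Case 1: $r\ge2$.} By Lemma \ref{lem:ends} and Lemma \ref{lem:oneend} of the appendix, $u_m$ equals an integer $k$ outside a compact subset of $Z/\Gamma$. By Lemma \ref{lem:ends} again, $m-k$ is locally finite. So $c(m)$ is a coboundary.

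\smallskip
{\em Case 2: $U$ has real codimension at most one.} Then $\Gamma$ has finite index in $\Lambda$ or in some $\Lambda_a$, and Lemma \ref{lem:index} applies.

\smallskip
{\em Case 3: $U=W$ is a complex hyperplane.} The map $Z/\Gamma\to V/W$ is proper, so its image is a point or the whole line. If it is a point, then $Z/\Gamma$ is compact, and $m$ is locally finite by Lemma \ref{lem:ends}. Otherwise every $Z+\mu$ meets $W$, and hence meets a fixed compact fundamental domain for $\Gamma$ in $W$. Then each $\lambda m-m$ has finite support in $\Lambda/\Gamma$. This group has rank two, so its Cayley graph has one end. Hence $m$ is constant outside a finite set. In both situations $c(m)$ is a coboundary.

\smallskip
In the two remaining cases $\dim_\C(V/W)=2$ and $r=1$. Then $W$ is tangent to $Z$ at every smooth point, so $Z+W=Z$.

\smallskip
{\em Case 4: $W+\Gamma$ is closed in $V$.} The image of $W$ in the compact group $U/\Gamma$ is then closed, so $W\cap\Gamma$ is a lattice in $W$. Thus $X'=V/(W+\Lambda)$ is a two-dimensional quotient torus. Apply Lemma \ref{lem:index} with $\Gamma'=\Gamma+(W\cap\Lambda)$. The resulting cocycle vanishes on $W\cap\Lambda$ and takes its values in $W$-invariant divisors. It is therefore pulled back from $X'$.

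\smallskip
{\em Case 5: $W+\Gamma$ is not closed in $V$.} The identity component of its closure is a real subspace $W'$ with $W\subsetneq W'\subset U$, and it preserves $Z$. So does $K=W'+iW'$. Hence $K$ is a complex hyperplane and $Z$ is a translate of $K$. It follows that $\Gamma\subset K$ and $W\subsetneq U\subsetneq K$. So $U$ has real codimension one in $K$, and
\[
Z/\Gamma\cong(U/\Gamma)\times\R.
\]
Choose a primitive $a$ which vanishes on $\Gamma$ but not on $K$. Then $U=K\cap V_a$. By Lemma \ref{lem:ends}, there are integers $k$ and $k'$ such that, on $Z$, we have $u_m=k$ where $a\ll0$ and $u_m=k'$ where $a\gg0$. Define
\[
m'(\mu)=k\ \text{ if }a(\mu)\ge0,\qquad m'(\mu)=k'\ \text{ if }a(\mu)<0.
\]
Fix $\lambda$ and a compact set $Q'$. If $(\lambda m'-m')(\mu)\ne0$ and $Z+\mu$ meets $Q'$, then $\mu$ is bounded both in $V/V_a$ and in $V/K$. It is therefore bounded in $V/U$, which leaves finitely many possibilities in $\Lambda/\Gamma$. So $m'$ is admissible. The function $u_{m-m'}$ vanishes on both ends of $Z/\Gamma$. By Lemma \ref{lem:ends}, $c(m)$ is cohomologous to $c(m')$, which vanishes on $\Lambda_a$.
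\end{proof}

\begin{thm}\label{thm:main}
A gerbe on a complex torus has a theta function if and only if it is a finite product of positive gerbes. That is, $\Theta(X)=P(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:subgroup}, $P(X)$ is a subgroup of $\Theta(X)$. It remains to show that $\partial$ maps the generators in Theorem \ref{thm:divisors} into $P(X)$. For the first kind, this is part of Lemma \ref{lem:subgroup}. A generator of the second kind gives a gerbe pulled back from a two-dimensional quotient torus. That gerbe lies in $P(X)$ by Corollary \ref{cor:surfaces}.
\end{proof}

In particular, whenever (\ref{eqn:theta}) has a solution, it has one which is a finite product of the cochains (\ref{eqn:product}), multiplied by a cochain of nowhere vanishing entire functions.

\begin{rmk}
Case 5 is the setting of \cite{FeHeRoZh2008}. The image of $\Lambda$ in the line $V/K$ has rank three, say $\Z+\Z\tau+\Z\sigma$. Different choices of $a$ give cohomologous cocycles. For suitable choices, the equivalence between two of them is the divisor of Ruijsenaars's elliptic gamma function \cite{Ru1997}.
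\end{rmk}

\begin{cor}\label{cor:abelian}
A gerbe on an abelian variety has a theta function if and only if its topological class is a sum of decomposable elements of $A(\Lambda)$.
\end{cor}

\begin{proof}
The class of a positive gerbe is a decomposable element of $A(\Lambda)$. So the condition is necessary, by Theorem \ref{thm:main}. A polarization satisfies the hypothesis of Lemma \ref{lem:many} for every $a$. The subspaces $a^{0,1}\wedge\overline V^\vee$ span $\wedge^2\overline V^\vee$, so $P(X)$ contains all topologically trivial gerbes. It also contains a gerbe in each decomposable class.
\end{proof}

Equation (\ref{eqn:theta}) also makes sense for $\theta_\lambda\in GL_n(\cM(V))$. We call such a solution a matrix theta function.

\begin{cor}\label{cor:matrix}
A gerbe $\G$ has a matrix theta function of some size if and only if $\G^d\in P(X)$ for some $d\ge1$.
\end{cor}

\begin{proof}
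The determinant of a solution of size $n$ is a theta function for $\G^n$. Conversely, suppose that $\G^d\in\Theta(X)$. Pullback by the isogeny $d$ preserves $\Theta(X)$. It acts by $d^3$ on $A(\Lambda)$ and by $d^2$ on $\wedge^2\overline V^\vee$. So $d^*\G=\G^{d^3}\mathfrak H$, where $\mathfrak H$ is topologically trivial and $\mathfrak H^d\in\Theta(X)$. Hence $d^*\mathfrak H=\mathfrak H^{d^2}\in\Theta(X)$, and so $(d^2)^*\G\in\Theta(X)$. This says that (\ref{eqn:theta}) has a scalar solution on the sublattice $d^2\Lambda$.

A matrix theta function is the same as a module, of finite dimension over $\cM(V)$ and with a chosen basis, for the crossed product algebra
\[
\bigoplus_{\lambda\in\Lambda}\cM(V)e_\lambda,\qquad e_\lambda f=(\lambda f)e_\lambda,\qquad e_\lambda e_\mu=\Phi_{\lambda,\mu}e_{\lambda+\mu}.
\]
We obtain one by induction from the subalgebra indexed by $d^2\Lambda$.
\end{proof}

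\section{Examples}\label{examples}

\begin{ex}[An abelian threefold with a gerbe that has no theta function]\label{ex:threefold}
Let $X=\C^3/(\Z^3+\tau\Z^3)$, with $\tau$ in the Siegel upper half space. Let $x_i,y_i$ be the basis of $H^1(X,\Z)$ for which $dz_i=x_i+\sum_j\tau_{ij}y_j$. Put
\[
h=\sum_ix_i\wedge y_i,\qquad E_0=x_1\wedge x_2\wedge x_3+y_1\wedge y_2\wedge y_3.
\]
For a rational $3$-form $E$, write $E\wedge dz_1\wedge dz_2\wedge dz_3$ as $p_E(\tau)$ times $x_1\wedge x_2\wedge x_3\wedge y_1\wedge y_2\wedge y_3$. Then $E$ lies in $A(\Lambda)\otimes\Q$ exactly when $p_E(\tau)=0$.

The map $E\mapsto p_E$ sends a space of dimension $20$ onto the span of the minors of a generic symmetric matrix, which has dimension $1+6+6+1=14$. Its kernel contains $h\wedge H^1(X,\Q)$, and so equals it. Moreover $p_{E_0}=\det\tau-1$.

The hypersurface $\det\tau=1$ is a single orbit of $SL_3(\C)$, so it is irreducible. It meets the Siegel space at $e^{2\pi i/3}1_3$. Take $\tau$ very general on this hypersurface. Then $p_E(\tau)=0$ forces $p_E$ to be divisible by $\det\tau-1$, and $p_E$ has degree at most three. Hence
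\[
A(\Lambda)\otimes\Q=\Q E_0\oplus\big(h\wedge H^1(X,\Q)\big).
\]

We claim that no form $E_0+h\wedge b$ vanishes on a hyperplane $V_a$. Suppose that one does. Define $v\in V_a$ by $\iota_vh=a$. Contracting with $v$ shows that
\[
\iota_vE_0+b(v)h=a\wedge b'
\]
for some linear form $b'$. Consider the matrix of coefficients of the $x_i\wedge y_j$. On the left it is $b(v)1_3$, and on the right it has rank at most two. So $b(v)=0$, and $\iota_vE_0=a\wedge b'$ has rank at most two. This forces all $y_i(v)$ or all $x_i(v)$ to vanish. In the first case $\iota_vE_0$ is a nonzero form in the $x_i$, while $a$ is a nonzero form in the $y_i$. Then $a\wedge\iota_vE_0\ne0$, which is a contradiction. The second case is symmetric.

So every decomposable element of $A(\Lambda)$ lies in $h\wedge H^1(X,\Q)$. By Corollaries \ref{cor:abelian} and \ref{cor:matrix}, a gerbe of class $E_0$ has no theta function of any size. The same holds for its pullback to the product of $X$ with any abelian variety, because decomposable classes restrict to decomposable classes. This gives examples in every dimension $g\ge3$.
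\end{ex}

\begin{ex}[Products of elliptic curves]
We show that every gerbe on $X=C_1\times\dots\times C_g$ has a theta function. Put $N_i=H^1(C_i,\Z)$. The group $\Alt^3(\Lambda,\Z)$ is the direct sum of the groups $\wedge^2N_i\otimes N_j$ and $N_i\otimes N_j\otimes N_k$. Those of the first kind consist of decomposable elements of $A(\Lambda)$. The $(0,3)$ parts of different summands of the second kind are independent. So it is enough to treat a class $E\in A(\Lambda)\cap(N_1\otimes N_2\otimes N_3)$.

Choose primitive vectors $p_i\in H_1(C_i,\Z)$ with $E(p_1,p_2,p_3)=0$. For given $p_1$ and $p_2$, this is one linear condition on $p_3$. Choose a basis $a_i,b_i$ of $N_i$ with $a_i(p_i)=0$. Then $b_1\wedge b_2\wedge b_3$ does not occur in $E$. So $E=\sum a_i\wedge\omega_i$, with $\omega_i\in N_j\otimes N_k$ for $\{i,j,k\}=\{1,2,3\}$. The decomposable form
\[
(a_1+a_2+a_3)\wedge(\omega_1+\omega_2+\omega_3)
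\]
differs from $E$ by terms of the first kind, and so it lies in $A(\Lambda)$. Now apply Corollary \ref{cor:abelian}.

Take $X=(\C/(\Z+\Z\tau))^3$ with $\tau$ cubic over $\Q$. Grothendieck \cite{Gr1969} observed that $A(\Lambda)$ then has odd rank, so that some of its elements are not supported on any divisor of $X$. Our result shows that each of them is nevertheless a sum of classes $a\wedge c_1(\cO(D))$, with $D$ a divisor on an infinite cyclic cover $X_a$. Such a class is dual to a general slice $D\cap\{a=t\}$, which is a maximally complex cycle in the sense of Harvey and Lawson \cite{HaLa1975}.
\end{ex}

\begin{ex}[Tori without divisors]
Let $V/\Lambda_0$ be a simple abelian variety of dimension $g\ge2$, with polarization $H_0$. Let $a$ be primitive on $\Lambda_0$, with kernel $\Lambda_a$. Put $\Lambda=\Lambda_a+\Z\gamma$, where $\gamma$ is a very general point of the real hyperplane $a=1$. On $X=V/\Lambda$, the gerbes $\G(a,H_0,\chi)$ are positive and topologically nontrivial. We check that $NS(X)=0$.

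A Hermitian form whose imaginary part vanishes on $V_a$ is a multiple of $\ell\overline\ell$. So the forms $H$ with $\im H$ integral on $\Lambda_a$ have only countably many restrictions to $V\times W_a$. If such a restriction is nonzero, then the integrality of $\im H(\gamma,\cdot)$ on $\Lambda_a$ confines $\gamma$ to countably many proper affine subspaces of the hyperplane. Hence an element of $NS(X)$ has the form $H=t\ell\overline\ell$. It satisfies $\im H(\gamma,\nu)=t\ell(\nu)\in\Z$ for all $\nu\in\Lambda_a$. If $t\ne0$, then $W_a\cap\Lambda_a$ has rank $2g-2$, which contradicts the simplicity of $V/\Lambda_0$.

At the other extreme, suppose that $A(\Lambda)=0$, as happens for a very general torus with $g\ge3$. Then every positive triple has $H=t\ell\overline\ell$. Its gerbe is pulled back from a point or from an elliptic curve, and so is trivial. Thus $\Theta(X)=0$. By Corollary \ref{cor:matrix}, only the torsion gerbes have matrix theta functions.
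\end{ex}

\section{Future Directions}\label{future}

The group $\Theta(X)$ is contained in the kernel of the map $H^2(X,\cO^\times)\to H^2(X,\cM^\times)$ on sheaf cohomology. That kernel also receives the gerbes which Brylinski attaches to divisors, and we have not determined it. Our proof uses the fact that the zeros and poles of a theta function are closed hypersurfaces in $V$, whereas those of a \v{C}ech cochain are only locally defined. In particular, we do not know whether the class $E_0$ of Example \ref{ex:threefold} is represented by a maximally complex cycle.

\section{Appendix}\label{appendix}

\begin{lem}\label{lem:oneend}
Let $\Gamma\subset V$ be a discrete subgroup with real span $U$, and put $W=U\cap iU$. Let $Z$ be an irreducible $\Gamma$-invariant hypersurface such that $Z\to V/W$ has generic rank at least two. Then $Z/\Gamma$ is not compact. Any function $u$ which is locally constant outside a compact subset of $Z/\Gamma$ is constant outside a compact subset.
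\end{lem}

\begin{proof}
Let $M\to Z/\Gamma$ be a resolution of singularities which, over each relatively compact open set, is a finite sequence of blow-ups \cite{Wl2009}. Then $M$ is a connected manifold of dimension $n=g-1\ge2$, and its relatively compact open subsets are K\"ahler.

Let $p_j$ be real linear coordinates on $V/U$. The function $\psi=\sum p_j^2$ is proper on $V/\Gamma$, and hence on $M$. On $V$, the form $dd^c\psi=2\sum dp_j\wedge d^cp_j$ is semi-positive with kernel $W$. So on $M$ it is semi-positive, and it has rank at least two outside a proper analytic subset. In particular $\psi$ is a nonconstant plurisubharmonic function, so $M$ is not compact.

Pull $u$ back to $M$, and choose a connected compact set outside which $u$ is locally constant. For a large regular value $R$ of $\psi$, this set lies in one component $\Omega$ of $\{\psi<R\}$. The boundary of $\Omega$ is smooth and nonempty. Every point outside $\Omega$ can be joined to $\partial\Omega$ by a path outside $\Omega$. So it is enough to show that $u$ is constant on $\partial\Omega$.

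Choose a K\"ahler form $\kappa$ near $\overline\Omega$. Let $f\in C^\infty(\overline\Omega)$ be the harmonic function with boundary values $u$; we may assume that $u$ is real. These values are locally constant, so $df=w\,d\psi$ and $d^cf=w\,d^c\psi$ at the points of $\partial\Omega$, for a smooth real function $w$. Stokes' theorem gives
\[
\int_\Omega dd^cf\wedge dd^cf\wedge\kappa^{n-2}
=\int_{\partial\Omega}w^2\,d^c\psi\wedge dd^c\psi\wedge\kappa^{n-2}.
\]
Since $f$ is harmonic, $dd^cf$ is a primitive real $(1,1)$-form. So the left side is a negative constant times $\|dd^cf\|^2$. The integrand on the right is nonnegative. Both sides therefore vanish, and $\partial f$ is a holomorphic $1$-form.

At a boundary point where $dd^c\psi$ has rank at least two, its restriction to the complex tangent hyperplane is nonzero, and so $w=0$ there. Such points are dense in $\partial\Omega$. Thus $\partial f$ vanishes on $\partial\Omega$. By boundary uniqueness for holomorphic functions, it vanishes on $\Omega$. Hence $f$ is constant.
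\end{proof}

\end{document}
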